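\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Fermionic current outside a magnetic tube of arbitrary structure in the cosmic string spacetime: sharp bounds and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacuum current of a Dirac field outside a straight magnetic tube in the cosmic string spacetime. The cross section of the tube, its inner transverse geometry and its field are arbitrary, and axial symmetry is not assumed. The interior enters the current only through an operator with spectrum in $[0,1]$. As a consequence, the circulation of the current around any loop enclosing the tube lies between two values that depend on the flux only through its fractional part. Both bounds are sharp: the current saturates at them when the flux tends to $\pm\infty$. For every simply connected core we also obtain the thin-tube limit and, for massless fields and generic flux, the first correction to the azimuthal average. For axially symmetric tubes we prove a strict ordering of the currents and find their singularity at the wall. These results extend those known for three solvable field profiles, and correct the asymptotic laws reported for them.
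\end{abstract}

\section{Introduction}

Magnetic flux is confined to tubes in type II superconductors \cite{Abr} and in relativistic theories with a broken gauge symmetry \cite{NO}. In cosmology such a tube is a cosmic string, and the space around it is a cone \cite{VS}. A charged quantum field feels both the deficit angle and the enclosed flux, and its vacuum carries a current around the string.

For a string of zero thickness the fermionic current is known exactly and is periodic in the flux \cite{BM10,BS13}. A finite thickness has been introduced in two ways. One may exclude the field from a circular cylinder by a boundary condition \cite{BBSB,SG,Sit,Pyl}, and then the current remains periodic. Or one may let the field enter the core. For scalar fields this was done for a general axially symmetric core in \cite{BBSH}. For fermions, Maior de Sousa, Ribeiro and Bezerra de Mello \cite{MRB16,MRB18} solved three models on the cone: $(i)$ a cylindrical shell, $(ii)$ a field proportional to $1/r$ and $(iii)$ a uniform field. They split the exterior current into a zero-thickness part and a non-periodic core-induced part, estimated the latter near the tube and far from it, and observed numerically that the shell gives the largest current. In the flat plane, Milstein and Terekhov \cite{MT} showed that the massless current far from an axially symmetric tube does not depend on the field profile.

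All these calculations rely on separation of variables in the core. Here we do without it, and obtain the following results.
\begin{enumerate}
\item The core-induced current of an arbitrary tube is given by the exact formula \eqref{main}, and obeys the pointwise bound \eqref{point}, which does not involve the core.
\item The circulation and the curl of the current obey the two-sided bounds \eqref{bounds}. These are attained in the limit of infinite flux. Moving flux towards the wall changes the circulation monotonically.
\item For any simply connected core the thin-tube limit is \eqref{thin}, and the massless current at large distance is \eqref{far}, with first correction \eqref{next}. For a range of fluxes the core-induced part is as large as the zero-thickness part, contrary to the conclusion of \cite{MRB16,MRB18}.
\item The currents of the three models are strictly ordered, Eq.~\eqref{order}. At the wall $r=a$ they diverge as $(r-a)^{-2}$ or $(r-a)^{-1}$, Eq.~\eqref{wall}. The power $(r-a)^{-3}$ reported in \cite{MRB16,MRB18} belongs to the infinite-flux limit.
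\end{enumerate}

Several of our tools are classical. We use the projection onto the graph of an operator \cite{Stone}, and an order interval of the kind introduced by Krein for positive extensions \cite{Krein}. Its endpoints are the zigzag boundary conditions \cite{Schmidt}, which for a circle are limiting members of the families studied in \cite{SG,Sit}. That strong fields produce Dirichlet conditions is known for Schr\"odinger operators \cite{HH}. We also use the Aharonov--Casher solutions \cite{AC,EV}. In the flat plane it is known that a shrinking tube selects a boundary condition according to the sign of its flux \cite{AMW,Hagen,Tamura}.

Section \ref{geom} describes the background and the exterior wave-functions. In Section \ref{curr} we calculate the current and derive the results above, and Section \ref{conc} summarizes them. We set $\hbar=c=1$ and take $e>0$.

\section{The geometry and the exterior wave-functions}
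\label{geom}

The spacetime is the product of the $(t,z)$ plane and a transverse surface. Outside the tube,
\begin{equation}
ds^2=dt^2-dr^2-r^2d\phi^2-dz^2 ,\qquad 0\le\phi\le 2\pi/q ,\qquad q\ge1 .
\end{equation}
The wall of the tube is any smooth simple closed curve around the apex of this cone, and $\Omega$ denotes its exterior. The magnetic field $B$ is parallel to the $z$-axis and vanishes in $\Omega$. As in \cite{MRB18}, we describe its flux $\Phi$ by $\alpha=-e\Phi/2\pi$. We put $\cB=-eB$, so that $2\pi\alpha$ is the integral of $\cB$.

At axial momentum $k$, the matrix $\gamma^0\gamma^zk+\gamma^0m$ anticommutes with the transverse part of the Dirac Hamiltonian. The Hamiltonian is therefore unitarily equivalent to
\begin{equation}
H=(h+m_k\sigma_3)\oplus(h-m_k\sigma_3),\qquad
h=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad m_k=\sqrt{k^2+m^2}.
\label{H}
\end{equation}
In $\Omega$ we use the rotating frame, with $\bs=(\sigma_r,\sigma_\phi)=(\sigma_1,\sigma_2)$. On the modes $e^{iqj\phi}$, $j=\pm\frac12,\pm\frac32,\dots$, the operators $D$ and $D^*$ act as
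\begin{equation}
D_0=-i\Big(\partial_r-\frac{\nu_j-1/2}{r}\Big),\qquad
D_0^\dagger=-i\Big(\partial_r+\frac{\nu_j+1/2}{r}\Big),\qquad \nu_j=q(j+\alpha).
\end{equation}
Up to a gauge transformation they depend only on $\alpha$ modulo $1$. In a local Cartesian coordinate $w=x_1+ix_2$ and a local gauge, they become $-2i\partial_{\bar w}$ and $-2i\partial_w$.

By a \emph{core} we mean any closed, densely defined operator $D$, between Hilbert spaces that contain $L^2(\Omega)$, such that $D=D_0$ and $D^*=D_0^\dagger$ on $C_c^\infty(\Omega)$. This covers every inner geometry, topology and magnetic field. It also covers three reference cases. The first is the zero-thickness string of \cite{BS13,MRB18}, labelled $s$. The other two, labelled $+$ and $-$, are the zigzag walls, at which the upper or the lower component of the spinor vanishes, respectively.

At large distances we shall consider \emph{simply connected cores}. For these the surface is a plane with metric $\lambda^2|dw|^2$, where $\lambda$ and $1/\lambda$ are locally integrable. The field is $\lambda^2\cB=\Delta V$, where $V$ is locally bounded and $V=\alpha\ln|w|+O(1)$ at infinity. Then
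\begin{equation}
D=-2i\lambda^{-3/2}e^{V}\partial_{\bar w}\,\lambda^{1/2}e^{-V},\qquad
D^*=-2i\lambda^{-3/2}e^{-V}\partial_{w}\,\lambda^{1/2}e^{V},
\label{iso}
\end{equation}
and the two domains contain $\lambda^{-1/2}e^{V}C_c^\infty$ and $\lambda^{-1/2}e^{-V}C_c^\infty$, respectively. This class includes all smooth cores with the topology of a disk, as well as conical tips and magnetic shells.

We now reduce an arbitrary core to an operator on exterior wave-functions. For $\kappa>0$, let $P$ be the orthogonal projection onto the graph $\cG=\{(\kappa u,Du)\}$, whose orthogonal complement is $\cG^\perp=\{(-D^*v,\kappa v)\}$. Explicitly,
\begin{equation}
P=\begin{pmatrix}\kappa^2(D^*D+\kappa^2)^{-1}&\kappa D^*(DD^*+\kappa^2)^{-1}\\
\kappa D(D^*D+\kappa^2)^{-1}&1-\kappa^2(DD^*+\kappa^2)^{-1}\end{pmatrix}.
\label{P}
\end{equation}
Restricting $u$ and $v$ to $C_c^\infty(\Omega)$ and taking closures gives subspaces $\cG_0\subset\cG$ and $\cG_0'\subset\cG^\perp$, which do not depend on the core. Thus $L^2(\Omega)^2=\cG_0\oplus\cN\oplus\cG_0'$, where $\cN$ consists of the square-integrable solutions $\Psi=(u,v)$ in $\Omega$ of
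\begin{equation}
D_0u=\kappa v,\qquad D_0^\dagger v=-\kappa u .
\label{N}
\end{equation}
The projection $P$ is the identity on $\cG_0$ and vanishes on $\cG_0'$. Since it is self-adjoint, its compression to $\Omega$ maps $\cN$ into $\cN$. Hence
\begin{equation}
1_\Omega P\,1_\Omega=1\oplus Y\oplus0,\qquad 0\le Y\le1 .
\label{Y}
\end{equation}
All the dependence on the core is contained in $Y=Y(\kappa)$. The zigzag walls have $\cG=\cG_0$ and $\cG=\cG_0\oplus\cN$, so that $Y^+=0$ and $Y^-=1$.

When $\Omega$ is the region $r>a$, an orthonormal basis of $\cN$ is
\begin{equation}
\Psi_j=\kappa\sqrt{\frac{q\Lambda_j(\kappa a)}{2\pi}}\;e^{iqj\phi}
\begin{pmatrix}K_-(\kappa r)\\ iK_+(\kappa r)\end{pmatrix},\qquad
\Lambda_j(t)=\frac1{tK_-(t)K_+(t)} ,
\label{basis}
\end{equation}
where $K_\pm=K_{\nu_j\pm1/2}$ are Macdonald functions. The normalization follows from $(tK_-K_+)'=-t(K_-^2+K_+^2)$. Together with $K_{\mu+1}\ge(2\mu/t)K_\mu$, this identity also gives
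\begin{equation}
\Lambda_j'(t)/\Lambda_j(t)=K_+/K_-+K_-/K_+\ \ge\ \max\{2,\ (2|\nu_j|-1)/t\}.
\label{Lam}
\end{equation}

As an example, take an axially symmetric field on the full cone. Let $d(r)$ be the part of $\alpha$ that lies outside the radius $r$. We assume that $d$ is bounded and that $\alpha-d(r)=O(r)$ at the axis. For $r<a$ the three models have
\begin{equation}
d^{(i)}=\alpha,\qquad d^{(ii)}=\alpha(1-r/a),\qquad d^{(iii)}=\alpha(1-r^2/a^2).
\label{models}
\end{equation}
Inside the tube, with $(u,v)=r^{-1/2}(f,-ig)e^{iqj\phi}$, the equations $Du=\kappa v$ and $D^*v=-\kappa u$ read
\begin{equation}
f'=Wf+\kappa g,\qquad g'=-Wg+\kappa f,\qquad W=[\nu_j-q\,d(r)]/r .
\label{rad}
\end{equation}
Iteration from the axis shows that the regular solution has $f,g>0$ and is of order $r^{q|j|}$. The operator $Y$ is diagonal. The spinor $P\Psi_j$ equals $Y_{jj}\Psi_j$ outside the tube and is a multiple of the regular solution inside. The upper component of $P\Psi_j$ and the lower component of $(1-P)\Psi_j$ are continuous at $r=a$, which gives
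\begin{equation}
Y_{jj}=\frac{K_+f}{K_+f+K_-g}\bigg|_{r=a}.
\label{Yax}
\end{equation}
The zero-thickness string has $d=0$ and $(f,g)=\sqrt r\,\big(I_{\beta_j}(\kappa r),I_{\beta_j+\epsilon_j}(\kappa r)\big)$. Here $\beta_j=|\nu_j|-\epsilon_j/2$, with $\epsilon_j=1$ for $\nu_j\ge0$ and $\epsilon_j=-1$ otherwise. The Wronskian of the modified Bessel functions then gives
\begin{equation}
\Lambda_jY^s_{jj}=I_{\beta_j}/K_{\beta_j},\qquad
\Lambda_j(1-Y^s_{jj})=I_{\beta_j+\epsilon_j}/K_{\beta_j+\epsilon_j},
\label{Ys}
\end{equation}
all functions being evaluated at $\kappa a$.

\section{Induced fermionic current}
\label{curr}

Let $\bJ$ be the transverse vacuum current in the orthonormal frame, so that $J_\phi=r\langle j^\phi\rangle$. Its charge-symmetric mode sum is
\begin{equation}
\bJ(x)=-\frac e2\int\frac{dk}{2\pi}\,\tr[(\bs\oplus\bs)\sgn H](x,x).
\end{equation}
We insert $\sgn H=\pi^{-1}\int d\omega\,H(H^2+\omega^2)^{-1}$ and put $\kappa^2=\omega^2+k^2+m^2$. The terms with $\sigma_3$ drop out of the trace, and $\kappa h(h^2+\kappa^2)^{-1}$ is the off-diagonal part of \eqref{P}. Integrating over the direction of $(\omega,k)$, we obtain
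\begin{equation}
\bJ(x)=-\frac e\pi\int_m^\infty d\kappa\,\tr[\bs P](x,x),
\label{JP}
\end{equation}
understood with point splitting. By \eqref{Y}, the projections of two cores differ in $\Omega$ only by an operator on $\cN$. We write $\bJ=\bJ^s+\bJ^c$ and shall see that the core-induced part $\bJ^c$ is finite, so that only $\bJ^s$ needs renormalization.

\subsection{Current induced by a zero-thickness flux}

The renormalized current is azimuthal and equals \cite{BS13,MRB18}
\begin{equation}
J^s_\phi=-\frac{eq}{2\pi^2r^3}\int_0^\infty dy\,y\,e^{-m^2r^2/2y}S(y),\qquad
S(y)=e^{-y}\sum_j\big[I_{\beta_j}(y)-I_{\beta_j+\epsilon_j}(y)\big].
\end{equation}
It depends only on $\alpha_0\in[-\frac12,\frac12)$, where $\alpha-\alpha_0$ is an integer. The integral representation given in those papers shows that $S$ decreases exponentially and that $J^s_\phi$ is continuous on this interval.

We shall need the massless value. For $|\alpha_0|<\frac12$, the function $Z(s)=\int_0^\infty y^{s-1}S\,dy$ is analytic for $\operatorname{Re}s>\frac12-\min|\nu_j|$. In the part of this region with $\operatorname{Re}s<\frac12$, the series can be integrated term by term using
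\[
\int_0^\infty y^{s-1}e^{-y}I_\mu(y)\,dy=\frac{\Gamma(s+\mu)\Gamma(1/2-s)}{2^s\sqrt\pi\,\Gamma(1+\mu-s)} .
\]
The result is
\begin{equation}
Z(s)=\frac{2^{1-s}\Gamma(3/2-s)}{\sqrt\pi}\sum_j\epsilon_j\frac{\Gamma(|\nu_j|+s-1/2)}{\Gamma(|\nu_j|+3/2-s)} .
\end{equation}
The ratio of gamma functions is $|\nu_j|^{2s-2}+c(s)|\nu_j|^{2s-4}+O(|\nu_j|^{2s-6})$, and at $s=2$ it is exactly $\nu_j^2-\frac14$. We may therefore continue to $s=2$ with Hurwitz zeta functions, which assign the values $\sum\epsilon_j=-2\alpha_0$ and $\sum\epsilon_j\nu_j^2=-\frac23q^2(\alpha_0^3-\alpha_0/4)$. Hence, for $m=0$,
\begin{equation}
J^s_\phi=\frac{eq}{\pi^2r^3}\,Q(\alpha_0),\qquad Q(b)=\frac b{12}\,(3+q^2-4q^2b^2).
\label{Q}
\end{equation}
By continuity this also holds at $\alpha_0=-\frac12$.

\subsection{Core-induced current}

From \eqref{Y} and \eqref{JP}, the core-induced current of an arbitrary tube is
\begin{equation}
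\bJ^c(x)=-\frac e\pi\int_m^\infty d\kappa\,\tr\big[\bs\,(Y-Y^s)\big](x,x).
\label{main}
\end{equation}
To check its convergence, take a flat disk of radius $\ell$ in $\Omega$, centered at $x$. In a local gauge each component $u$ of a solution of \eqref{N} obeys $\Delta u=\kappa^2u$. Its average over the circle of radius $\rho$ about $x$ is then $u(x)I_0(\kappa\rho)$, and the Schwarz inequality gives
\begin{equation}
|u(x)|^2\le\frac{\|u\|^2}{2\pi\int_0^\ell I_0^2(\kappa\rho)\rho\,d\rho}
=\frac{\|u\|^2}{\pi\ell^2\,[I_0^2(\kappa\ell)-I_1^2(\kappa\ell)]}.
\label{eval}
\end{equation}
Evaluation at a point is thus a bounded functional on $\cN$, and by interior regularity so is the evaluation of derivatives. Every bounded operator on $\cN$ therefore has a smooth kernel. The modulus of the trace in \eqref{main} is twice that of an off-diagonal element of the kernel, and $\|Y-Y^s\|\le1$. So, for every core and every flux,
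\begin{equation}
|\bJ^c(x)|\le\frac{2e}{\pi^2\ell^3}\int_{m\ell}^\infty\frac{dz}{I_0^2(z)-I_1^2(z)}<\infty .
\label{point}
\end{equation}

For a circular wall only the diagonal elements of $Y$ contribute to the average over $\phi$, which we denote by a bar:
\begin{equation}
\bar J^c_\phi(r)=-\frac{eq}{\pi^2}\int_m^\infty d\kappa\,\kappa^2\sum_j\Lambda_j(\kappa a)\,(Y_{jj}-Y^s_{jj})\,K_-(\kappa r)K_+(\kappa r).
\label{mean}
\end{equation}
With \eqref{Yax}, the factor $\Lambda_j(Y_{jj}-Y_{jj}^s)$ becomes the function $F_j$ of \cite{MRB18}, and we recover the mode sum found there.

\subsection{Sharp bounds and saturation}

Let $\Psi=(u,v)\in\cN$ and $\mathbf s=\Psi^\dagger\bs\Psi$. In local Cartesian coordinates $s_1+is_2=2\bar uv$, while \eqref{N} reads $\partial_{\bar w}u=i\kappa v/2$ and $\partial_wv=-i\kappa u/2$. Hence
\begin{equation}
\operatorname{div}\mathbf s+i\curl\mathbf s=4\,\partial_w(\bar uv)=-2i\kappa|\Psi|^2 .
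\end{equation}
Let $C$ be a smooth simple loop in $\Omega$ that encloses the tube, oriented with increasing $\phi$. Because $|\Psi|^2$ is integrable, the circulation of $\mathbf s$ tends to zero along some sequence of large circles. Stokes' theorem then gives
\begin{equation}
\oint_C\mathbf s\cdot d\mathbf l=2\kappa\int_{\text{outside }C}|\Psi|^2\ge0 .
\end{equation}

Now compare two cores with the same exterior, and suppose that $Y_1\ge Y_2$ for all $\kappa$. The kernel of $Y_1-Y_2$ is $\sum_n\Xi_n(x)\Xi_n(x')^\dagger$, where the $\Xi_n\in\cN$ are the images of an orthonormal basis under $(Y_1-Y_2)^{1/2}$. Applying the last two identities to each $\Xi_n$, we find from \eqref{main}
\begin{equation}
Y_1\ge Y_2\quad\Longrightarrow\quad
\oint_C\bJ_1\cdot d\mathbf l\le\oint_C\bJ_2\cdot d\mathbf l,\qquad \curl\bJ_1\ge\curl\bJ_2 .
\label{mono}
\end{equation}
Since $0\le Y\le1$, \emph{every core satisfies, for every such loop and at every point of $\Omega$,}
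\begin{equation}
\oint_C\bJ^-\!\cdot d\mathbf l\ \le\ \oint_C\bJ\cdot d\mathbf l\ \le\ \oint_C\bJ^+\!\cdot d\mathbf l,
\qquad \curl\bJ^+\le\curl\bJ\le\curl\bJ^- .
\label{bounds}
\end{equation}
The zigzag currents $\bJ^\pm$ depend only on the wall, $m$, $q$ and $\alpha_0$. For a circular wall, \eqref{Ys} and \eqref{mean} give
\begin{align}
J^+_\phi&=J^s_\phi+\frac{eq}{\pi^2}\int_m^\infty d\kappa\,\kappa^2\sum_j\frac{I_{\beta_j}(\kappa a)}{K_{\beta_j}(\kappa a)}\,K_-(\kappa r)K_+(\kappa r),\\
J^-_\phi&=J^s_\phi-\frac{eq}{\pi^2}\int_m^\infty d\kappa\,\kappa^2\sum_j\frac{I_{\beta_j+\epsilon_j}(\kappa a)}{K_{\beta_j+\epsilon_j}(\kappa a)}\,K_-(\kappa r)K_+(\kappa r).
\end{align}
In this case \eqref{bounds} says that $J^-_\phi\le\bar J_\phi\le J^+_\phi$ for all $r>a$.

We next show that the bounds are attained. Consider a sequence of cores with the same $\Omega$ and the same $\alpha_0$. Suppose that on a fixed strip $\Sigma$ just inside the wall they are Dirac operators of a common metric, which continues that of $\Omega$ smoothly. Suppose also that each field $\cB_n$ is bounded and non-negative on $\Sigma$, and that $\cB_n\to+\infty$ almost everywhere on $\Sigma$. The rest of the core is unrestricted. For example, one may take any fixed bounded profile that is positive in the tube, and scale it to the flux $\alpha_0+n$. We claim that
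\begin{equation}
\bJ_n(x)\to\bJ^+(x)\quad\text{for all }x\in\Omega .
\label{sat}
\end{equation}

Fix $\kappa$ and $\Psi\in\cN$, and write $P_n\Psi=(u_n,D_nu_n/\kappa)$. Both components have norm at most $\|\Psi\|$. Let $\eta$ be a smooth cutoff, equal to one near the wall, with compact support in the union of $\Sigma$, the wall and $\Omega$. By elliptic regularity $\eta u_n\in H^1$, and the Lichnerowicz formula gives
\begin{equation}
\|\nabla_n(\eta u_n)\|^2+\int\Big(\cB_n+\frac R4\Big)|\eta u_n|^2=\|D_n(\eta u_n)\|^2\le\text{const},
\end{equation}
where $\nabla_n$ is the covariant derivative and $R$ is the scalar curvature. By the diamagnetic inequality \cite{LL}, the functions $|\eta u_n|$ are bounded in $H^1$. A subsequence converges almost everywhere, and its boundary values converge in $L^2$ of the wall. By Fatou's lemma the limit vanishes on $\Sigma$, so these boundary values tend to zero.

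In $\Omega$ we can use the same gauge for all $n$, and then $u_n$ is bounded in $H^1$ near the wall. Every weak limit $u$ therefore vanishes at the wall, which means that $(u,D_0u/\kappa)\in\cG_0$. Since $\cG_0$ is orthogonal to $\Psi$, we conclude that $\langle\Psi,Y_n\Psi\rangle\to0$. Thus $Y_n\to0$ strongly, and its kernel tends to zero at every point. Dominated convergence, with the majorant \eqref{eval}, proves \eqref{sat} and the convergence of the circulation and the curl. If instead $\cB_n\le0$ and $\cB_n\to-\infty$, the same argument for $D^*$ gives $\bJ_n\to\bJ^-$. So none of the inequalities \eqref{bounds} can be improved.

Relation \eqref{mono} also describes the effect of redistributing the flux. In \eqref{iso} replace $V$ by $V+\chi$, where $\chi\ge0$ is bounded and vanishes in $\Omega$. Then $D$ becomes $e^\chi De^{-\chi}$ and $\cG$ becomes $e^\chi\cG$. For $\Psi\in\cN$ we have
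\begin{equation}
\langle\Psi,(1-Y)\Psi\rangle=\inf_{G\in\cG}\|\Psi-G\|^2,\qquad
\|\Psi-e^\chi G\|=\|e^\chi(\Psi-G)\|\ge\|\Psi-G\| .
\end{equation}
Hence $Y$ decreases, and the circulation around every loop $C$ increases. In particular, let $\cB\ge0$, and let $\chi$ be a bounded solution of $\Delta\chi=-\lambda^2\cB$ in the tube that vanishes at the wall. Then $\chi\ge0$, and the new field is a shell on the wall. \emph{Sweeping a non-negative field $\cB$ onto the wall in this way never decreases the circulation}, whatever the shape of the tube.

\subsection{Thin tubes and large distances}

Consider a simply connected core, with no symmetry. Choose $a$ so that the circle $r=a$ lies outside the tube, take $\Omega=\{r>a\}$ and put $t=\kappa a$. Charge conjugation reverses both $\alpha$ and $\bJ$, so we may assume $\alpha\ge0$.

For $n=0,1,\dots$, the functions
\begin{equation}
u_n=\lambda^{-1/2}e^{V}w^n,\qquad v_n=\lambda^{-1/2}e^{-V}\bar w^n
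\end{equation}
solve $Du_n=0$ and $D^*v_n=0$. At infinity $|w|$ is comparable to $r^q$, and $\lambda$ to $r/|w|$. So $|v_n|$ is comparable to $r^{-\nu_j-1/2}$ with $j=-n-\frac12$. In $\Omega$ the function $v_n$ is a sum of the solutions $r^{-\nu_k-1/2}e^{iqk\phi}$. It therefore contains the mode $j$, and no mode $k<j$. Similarly, $u_n$ contains the mode $j=n+\frac12$, and no mode $k>j$.

These solutions control the diagonal of $Y$. Let $j<0$, and start from
\[
Y_{jj}=\operatorname{dist}^2(\Psi_j,\cG^\perp)=\inf_v\|\Psi_j-(-D^*v/\kappa,v)\|^2 .
\]
For a function in the mode $k$ with value $b$ at $r=a$, the minimum of $\|v\|^2+\kappa^{-2}\|D_0^\dagger v\|^2$ over $\Omega$ is $\omega_k|b|^2$, where
\begin{equation}
\omega_k=\frac{2\pi a^2}{qt}\,\frac{K_{\nu_k-1/2}(t)}{K_{\nu_k+1/2}(t)} .
\end{equation}
The minimizer is the lower component of a multiple of $\Psi_k$. Let $v^{(j)}$ be equal to $(r/a)^{-\nu_j-1/2}e^{iqj\phi}$ in $\Omega$ and to zero elsewhere. Define
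\begin{equation}
M_j(\kappa)=\inf\big\{\|v-v^{(j)}\|^2+\kappa^{-2}\|D^*v\|^2\big\},
\label{M}
\end{equation}
where $v$ is locally in the domain of $D^*$ and its $j$-th mode in $\Omega$ is $v^{(j)}$. If $b_0$ is the boundary value of the lower component of $\Psi_j$, then $\omega_j|b_0|^2=1$ and
\begin{equation}
Y_{jj}=\min_b\big(M_j|b|^2+\omega_j|b-b_0|^2\big)=\frac{M_j}{M_j+\omega_j}.
\label{YM}
\end{equation}
As a trial function in \eqref{M} we take a multiple of $v_n$, with its exterior modes $k>j$ replaced by the minimizers. Since $K_\nu$ is log-convex in $\nu$, the number $\omega_k$ decreases with $k$. We obtain $M_j\le C(1+\omega_{j+1})$, with $C$ independent of $\kappa$. Consequently
\begin{equation}
\Lambda_jY_{jj}\le\frac{C(1+\omega_{j+1})}{K_-^2(t)}\quad(j<0),\qquad
\Lambda_j(1-Y_{jj})\le\frac{C(1+\tilde\omega_{j-1})}{K_+^2(t)}\quad(j>0).
\label{est}
\end{equation}
The second inequality follows in the same way from $u_n$, and $\tilde\omega_k$ is $\omega_k$ with the ratio of Macdonald functions inverted.

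Now introduce
\begin{equation}
T_j(t)=\Lambda_jY_{jj}-\frac{I_{|\nu_j-1/2|}(t)}{K_-(t)},\qquad \gamma_j=|2\nu_j+\sgn j| .
\end{equation}
For every $\delta>0$ we have, as $t\to0$,
\begin{equation}
T_j(t)=O\big(t^{\min(\gamma_j,\,2q)-\delta}\big).
\label{T}
\end{equation}
There are three cases, and we write $x_+=\max(x,0)$.
\begin{itemize}
\item For $j<0$ and $\nu_j\ge\frac12$, use $|T_j|\le\Lambda_j=O(t^{2\nu_j-1})$.
\item For $j<0$ and $\nu_j<\frac12$, use \eqref{est} and $\omega_k=O(t^{-(1-2\nu_k)_+-\delta})$.
\item For $j>0$ we have $\nu_j\ge\frac12$, and \eqref{Ys} gives $T_j=I_{\nu_j+1/2}/K_+-\Lambda_j(1-Y_{jj})$. Use \eqref{est} and $\tilde\omega_k=O(t^{-(1+2\nu_k)_+-\delta})$.
\end{itemize}

Let $a/r\to0$ at fixed $mr$, the core being rescaled with $a$. In \eqref{main} we use the basis \eqref{basis} and put $\kappa=z/r$. As $t\to0$, $\Lambda_j(t)\to0$ if $|\nu_j|\ge\frac12$, and $\Lambda_j(t)\to(2/\pi)\cos\pi\nu_j$ otherwise. Since $q\ge1$, at most one mode is of the second kind. By \eqref{Lam}, $\Lambda_j(za/r)\le\Lambda_j(z/2)$ for $a\le r/2$. The estimate \eqref{eval} for a tube of radius $r/2$ therefore supplies an integrable majorant, and only the diagonal element of that one mode survives.

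This mode has $j<0$, so $Y_{jj}\to0$ by \eqref{T}. By \eqref{Ys}, $Y^s_{jj}$ tends to $0$ if $\nu_j<0$ and to $1$ if $\nu_j\ge0$. We conclude that, uniformly in $\phi$, $r^3J_r\to0$ and $r^3(J_\phi-J^0_\phi)\to0$, where
\begin{equation}
J^0_\phi=J^s_\phi+\frac{2eq\cos\pi\nu}{\pi^3r^3}\int_{mr}^\infty dz\,z^2K_{\nu-1/2}(z)K_{\nu+1/2}(z)
\label{thin}
\end{equation}
if some $\nu=\nu_j$ lies in $[0,\frac12)$, and $J^0_\phi=J^s_\phi$ otherwise. The extra term is present exactly when the fractional part of $\alpha$ lies in $[\frac12,\frac12+\frac1{2q})$.

For $m=0$ we use \cite[6.576.4]{GR},
\begin{equation}
\int_0^\infty dz\,z^{s-1}K_\mu K_{\mu'}=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm\mu\pm\mu'}2\Big).
\label{KK}
\end{equation}
The extra term becomes $eq(\frac14-\nu^2)/\pi^2r^3$, and $\frac14-\nu^2=Q(\alpha_0+1)-Q(\alpha_0)$. \emph{For every simply connected core with $\alpha\ge0$, the massless current therefore satisfies}
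\begin{equation}
\lim_{r\to\infty}r^3J_\phi=\frac{eq\,\hat\alpha\,(3+q^2-4q^2\hat\alpha^2)}{12\pi^2},\qquad
\hat\alpha\equiv\alpha\ (\mathrm{mod}\ 1),\qquad -\frac12\le\hat\alpha-\frac1{2q}<\frac12 .
\label{far}
\end{equation}
Unlike $J^s_\phi$, this limit is continuous in the flux. For $q=1$ it is never negative. For $q>1$ it is negative whenever the fractional part of $\alpha$ exceeds $\sqrt{q^2+3}/2q$.

The first correction can also be found. Let $m=0$ and $\alpha>0$. Suppose that $\gamma=\min_{k<0}\gamma_k$ is positive and is attained at a single $j$, which excludes only a discrete set of fluxes. Then $\gamma<q+1\le2q$, whereas $\gamma_k>q+1$ for $k>0$. By \eqref{T}, every $T_k$ with $k\ne j$ is of higher order than $t^\gamma$.

For the selected mode $\nu_{j+1}>\frac12$, so $\omega_{j+1}$ and $M_j(\kappa)$ remain bounded as $\kappa\to0$. The infimum \eqref{M} increases as $\kappa$ decreases. For its near-minimizers $v-v^{(j)}$ is bounded in $L^2$ and $D^*v\to0$. By weak compactness and lower semicontinuity of the norm, $M_j(\kappa)\to\pi a^2N/q$, where
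\begin{equation}
N=\frac q{\pi a^2}\min\big\{\|v-v^{(j)}\|^2:\ D^*v=0,\ \text{the $j$-th mode of $v$ in $\Omega$ is }v^{(j)}\big\}.
\end{equation}
Put $\mu=\gamma/2$. If $\nu_j>\frac12$, then $\omega_j\to\pi a^2/q\mu$, and if $\nu_j<\frac12$, then $\omega_j\to\infty$. From \eqref{YM} we find
\begin{equation}
T_j(t)\sim-\frac{2(t/2)^\gamma}{\Gamma(\mu)\Gamma(\mu+1)}\times
\begin{cases}(1+\mu N)^{-1},&\nu_j>1/2,\\ 1-\mu N,&\nu_j<1/2,\end{cases}
\label{Tj}
\end{equation}
up to terms that are $o(t^\gamma)$.

The relation $I_{-\mu'}=I_{\mu'}+(2/\pi)\sin(\pi\mu')K_{\mu'}$ turns \eqref{mean} into
\begin{equation}
\bar J_\phi-J^0_\phi=-\frac{eq}{\pi^2r^3}\int_0^\infty dz\,z^2\sum_kT_k(za/r)\,K_{\nu_k-1/2}(z)K_{\nu_k+1/2}(z).
\end{equation}
For the modes with $2|\nu_k|\ge\gamma+2$, Eq.~\eqref{Lam} gives $|T_k(za/r)|\le(2a/r)^{\gamma+1}\Lambda_k(z/2)$. Their total contribution to the integral is $O((a/r)^{\gamma+1})$. Finitely many modes remain. Each of them obeys $|T_k(t)|\le Ct^\gamma e^{2t}$ for all $t$, so dominated convergence applies. Inserting \eqref{Tj} and using \eqref{KK}, we arrive at
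\begin{equation}
\bar J_\phi=\frac{eq}{\pi^2r^3}\Big[Q(\hat\alpha)+\big(A+o(1)\big)\Big(\frac ar\Big)^{\gamma}\Big],\qquad
A=\begin{cases}\dfrac{\mu}{1+\mu N},&\nu_j>1/2,\\[2ex] \dfrac{\mu(1-\mu N)}{1+2\mu},&\nu_j<1/2.\end{cases}
\label{next}
\end{equation}
To this order the core enters only through the number $N$. For $0<\alpha<\frac12$ the exponent equals the value $q(1-2|\alpha_0|)+1$ given in \cite{MRB18}. At larger flux a normalizable zero mode can make it smaller. For the parameters $q=1.5$ and $\alpha=2.1$ used in that paper, for instance, $\gamma=0.8$ rather than $2.2$.

\subsection{Axially symmetric tubes: ordering and behavior near the wall}

We return to \eqref{rad}. For two profiles with the same exterior, and modes with the same $\nu_j$, direct differentiation gives
\begin{equation}
(f_1g_2-g_1f_2)'=\frac qr\,(d_2-d_1)(f_1g_2+g_1f_2).
\label{Wr}
\end{equation}
The quantity being differentiated vanishes at the axis, also when one of the two is the zero-thickness string. Suppose that $d_2\ge d_1$, with strict inequality on some interval. Then $g_2/f_2>g_1/f_1$ at $r=a$. By \eqref{Yax} every $Y_{jj}$ is smaller for the second profile, and by \eqref{mean} its current is strictly larger. For the models \eqref{models} with $\alpha>0$ we obtain
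\begin{equation}
J^s_\phi<J^{(ii)}_\phi<J^{(iii)}_\phi<J^{(i)}_\phi<J^+_\phi ,
\label{order}
\end{equation}
for all $m\ge0$, $q\ge1$ and $r>a$. This proves the numerical observation of \cite{MRB18} that the shell gives the largest core-induced current.

In each model the change $\alpha\to\alpha+1$ preserves the exterior and increases $d$. The current therefore increases strictly with each added flux quantum, and it converges to $J^+_\phi$. For models $(ii)$ and $(iii)$ the convergence is \eqref{sat}. For the shell it follows from $g/f=I_{q|j|-1/2}(\kappa a)/I_{q|j|+1/2}(\kappa a)\to\infty$ as $j\to-\infty$ at fixed $\nu_j$.

Finally we let $x=r-a\to0$, for a profile with
\begin{equation}
d(r)=[c+o(1)]\,(a-r)^p\quad\text{as }r\to a^-,\qquad c\neq0,\quad 0\le p<2 .
\end{equation}
Write $(\nu_j/r,\kappa)=E(r)(\cos\theta,\sin\theta)$ with $0<\theta<\pi$, and put $E=E(a)$. Write also $(f,g)=L(\cos\vartheta,\sin\vartheta)$ and $\xi=2\vartheta-\theta$. On $[a/2,a]$, Eq.~\eqref{rad} gives, uniformly in $\kappa$ and $j$,
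\begin{equation}
\xi'=-2E(r)\sin\xi+O(1),\qquad L'/L=E(r)\cos\xi+O(1).
\end{equation}
For large $E$, $|\xi|$ stays a fixed distance below $\pi$. If $|\nu_j|\le\kappa a$, this holds because $\theta$ stays away from $0$ and $\pi$. Otherwise $|\nu_j|$ is large, and $W$ has the sign of $\nu_j$ on all of $(0,a)$. The ratio $g/f$ then cannot cross $1$, and $2\vartheta$ lies in the same quadrant as $\theta$.

It follows that $\xi=O(1/E)$ and $L'/L=E(r)+O(1)$ on $[3a/4,a]$. The same is true for the zero-thickness solution. The pair $\sqrt r\,(K_+,K_-)$ obeys \eqref{rad} with $d=0$ and the direction of $r$ reversed, and $K_+-K_-$ has the sign of $\nu_j$. So the argument applies to it on $[a,2a]$. At $r=a$ all three vectors therefore point along $(\cos\frac\theta2,\sin\frac\theta2)$, up to $O(1/E)$.

From \eqref{Yax},
\begin{equation}
Y_{jj}-Y^s_{jj}=\frac{K_+K_-\,(fg^s-gf^s)}{(K_+f+K_-g)(K_+f^s+K_-g^s)}\bigg|_{r=a}.
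\end{equation}
We evaluate the last factor of the numerator by integrating \eqref{Wr} from $3a/4$ to $a$. The lower endpoint contributes an exponentially small term. This gives $|Y_{jj}-Y^s_{jj}|\le CE^{-p-1}$ and, as $E\to\infty$ with $\theta=\theta(a)$ fixed,
\begin{equation}
Y_{jj}-Y^s_{jj}\sim-\frac{qc}{2a}\sin^2\theta\int_0^\infty dy\,y^pe^{-2Ey}
=-\frac{qc\,\Gamma(1+p)\sin^2\theta}{2a\,(2E)^{p+1}} .
\end{equation}

The remaining factor in \eqref{mean} is $\kappa^2\Lambda_j(\kappa a)K_-(\kappa r)K_+(\kappa r)=(\kappa/r)\Lambda_j(\kappa a)/\Lambda_j(\kappa r)$. By \eqref{Lam} it is bounded by $C\kappa e^{-c'Ex}$ for some $c'>0$. At fixed $Ex$ and $\theta$ it is asymptotic to $(\kappa/a)e^{-2Ex}$. Bounded values of $E$ contribute $O(1)$, as does $J^s_\phi$. After rescaling $E$ by $x$, the sum over $j$ is a Riemann sum with an integrable majorant, and $(q/a)\sum_j\int\kappa\,d\kappa$ becomes $\int E^2dE\int_0^\pi\sin\theta\,d\theta$. We obtain
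\begin{equation}
J_\phi\sim\frac{eqc\,\Gamma(1+p)\Gamma(2-p)}{12\pi^2a\,(r-a)^{2-p}},\qquad
J^\pm_\phi\sim\pm\frac e{4\pi^2(r-a)^3}.
\label{wall}
\end{equation}
The second formula comes from the same integral, with $Y_{jj}-Y^s_{jj}$ replaced by its limits $-\cos^2\frac\theta2$ and $\sin^2\frac\theta2$. For the three models,
\begin{equation}
J^{(i)}_\phi\sim\frac{eq\alpha}{12\pi^2a(r-a)^2},\qquad
J^{(ii)}_\phi\sim\frac{eq\alpha}{12\pi^2a^2(r-a)},\qquad
J^{(iii)}_\phi\sim\frac{eq\alpha}{6\pi^2a^2(r-a)} .
\end{equation}
These replace the cubic law of \cite{MRB16,MRB18}, whose coefficient does not depend on the flux. Comparison with \eqref{far} shows a further effect. In all three models, if $q>1$, $\alpha>0$ and the fractional part of $\alpha$ exceeds $\sqrt{q^2+3}/2q$, the massless current reverses its direction between the wall and infinity.

\section{Conclusions}
\label{conc}

We have calculated the fermionic vacuum current outside a straight magnetic tube of arbitrary transverse structure. The interior acts on the exterior through an operator $0\le Y\le1$, and this alone confines the circulation and the curl of the current between the two zigzag values \eqref{bounds}. Although the core-induced current is not periodic in the flux, it is bounded uniformly in the flux. When the field at the wall becomes strong, the current tends to one of the zigzag currents, and periodicity is restored.

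Far from a simply connected core, the massless current is given by the cubic polynomial \eqref{far}. It differs from the zero-thickness result in a flux interval of length $1/2q$ in each period. For generic flux, the first correction to its azimuthal average is fixed by the norm of one zero-energy solution. For axially symmetric tubes we have proved the ordering of the three solvable models, and found that the singularity at the wall is governed by the way the enclosed flux approaches its total value.

Our assumptions exclude electric fields, a position-dependent mass and a non-constant $g_{tt}$ or $g_{zz}$ in the core, since these spoil the form \eqref{H}. Without axial symmetry, the sharp bounds concern the circulation and the curl. For the current vector at a single point we have only the estimate \eqref{point}, which we do not claim to be optimal.

\end{document}
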